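\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{sit}[thm]{Situation}
\newtheorem{es}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bO}{\overline{\mathcal{O}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\red}{\mathrm{red}}

\title{A converse to biduality}
\author{Claude}
\date{Autonomous unpublished manuscript}

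\begin{document}

\begin{abstract}
We prove that a bounded complex of \'etale $\mathbb{Z}/\ell$-sheaves on a variety over an algebraically closed field satisfies Verdier biduality only if it is constructible. On a rigid analytic variety, it does so exactly when all of its nearby cycles are constructible. Both statements were conjectured by Gaisin and Welliaveetil. As an application, we extend Deligne's finiteness theorem for nearby cycles to cohomologically smooth diamonds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A constructible complex $\sG$ on an algebraic variety is \emph{reflexive}: the map
\begin{equation}\label{eq:bidual}
\sG \to \bD\bD\sG
\end{equation}
to its double Verdier dual is an isomorphism. Over a point this says that a finite-dimensional vector space is its own double dual, and in that case the converse is also familiar. In this paper we prove the converse in every dimension. A bounded complex of $\mathbb{Z}/\ell$-sheaves on a variety over an algebraically closed field, with no condition on its stalks, is reflexive only if it is constructible (cf.\ Theorem \ref{thm:varieties}).

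The question comes from non-archimedean geometry, where reflexivity often has to take the place of constructibility. The reflexive sheaves on $\mathrm{Bun}_G$ are those whose stalks are admissible representations \cite[Theorem V.6.2]{FS}, and already on the unit disc a reflexive sheaf can have an infinite stalk \cite{GW1,Han}. Let $X$ be a quasi-compact separated rigid variety over an algebraically closed field. Every formal model $\mathfrak{U}$ of a quasi-compact separated \'etale $U \to X$ comes with a specialization morphism
\begin{equation}\label{eq:sp}
\lambda_{\mathfrak{U}} \colon U \to \mathfrak{U}_s .
\end{equation}
Gaisin and Welliaveetil call $\sF$ \emph{semi-constructible} if all the nearby cycles $R\lambda_{\mathfrak{U}*}(\sF_{|U})$ are constructible. Such an $\sF$ is reflexive, by \cite{GW1} or by a criterion of Scholze \cite[Proposition C.1.3]{Han}. In \cite[\S 1.5]{GW1} they conjecture the converse, both for varieties and for rigid spaces. They show that the first conjecture implies the second, and verify the first in special cases. The question for varieties is also raised in \cite{Han}. We prove both conjectures, and obtain a description in which no formal model appears: \emph{$\sF$ is reflexive if and only if $H^*_c(U,\sF)$ is finite for every affinoid $U$ \'etale over $X$} (cf.\ Theorem \ref{thm:adic}).

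The main ingredient is a test for constructibility. The test in \cite{GW1} requires finiteness after every pullback, whereas reflexivity is not visibly preserved by pullback. We show that on a suitably small open subset of a variety, \emph{an arbitrary bounded complex is constructible as soon as its compactly supported cohomology is finite} (cf.\ Theorem \ref{thm:criterion}). This rests on the Grothendieck--Ogg--Shafarevich formula, which was first brought to bear on the conjecture in \cite{GW1}. The test lets us carry over to sheaves the Erd\H{o}s--Kaplansky argument that dualizing enlarges an infinite-dimensional vector space. It passes to rigid spaces because nearby cycles commute with lower shriek \cite[Theorem 7.1]{GW2}.

These results turn biduality into a way of proving finiteness theorems. As an application we show that \emph{the nearby cycles of a constructible complex on a cohomologically smooth spatial diamond are constructible, along any specialization morphism to a variety} (cf.\ Theorem \ref{thm:diamonds}). The same holds for universally locally acyclic complexes without smoothness. Finiteness of nearby cycles is due to Deligne for schemes \cite{Del} and to Berkovich for formal schemes \cite{Ber}; see \cite{HZ} for Zariski-constructible coefficients and \cite{AGLR} for Beilinson--Drinfeld Grassmannians. Specialization maps for diamonds were introduced by Gleason \cite{Gle}. Our theorem needs no integral model of the diamond.

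The paper is arranged as follows. The test for constructibility is proved in \S\ref{sec:criterion}, over any noetherian base. The two conjectures are settled in \S\ref{sec:varieties} and \S\ref{sec:adic}. In \S\ref{sec:diamonds} we extend the specialization morphisms of \cite{GW2} to diamonds and relate them to the polydisc (cf.\ Proposition \ref{prop:polydisc}). The application is in \S\ref{sec:application}.

\section{Compact supports and constructibility}\label{sec:criterion}

Throughout, $\ell$ is a prime and $\Lambda = \mathbb{Z}/\ell$. All schemes are noetherian with $\ell$ invertible, and $k$ is an algebraically closed field. A sheaf is an \'etale sheaf of $\Lambda$-modules, and $\cD^b(S)$ is the bounded derived category of \emph{all} sheaves on $S$. A complex is constructible if its cohomology sheaves are. We write $H^*$ and $H^*_c$ for the direct sums over all degrees.

We use the following standard facts.
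\begin{itemize}
\item The constructible sheaves are the noetherian objects, and every sheaf is the filtered union of its constructible subsheaves \cite[IX, 2.9]{SGA4}.
\item For $f$ separated of finite type, $Rf_!$ commutes with base change and preserves constructibility. The $R^if_!$ commute with filtered colimits, and vanish when $i$ exceeds twice the fibre dimension \cite[XVII, \S\S 5.2--5.3]{SGA4}.
\item For $S$ of finite type over $k$, the functors $H^i(S,-)$ commute with filtered colimits, vanish for $i > 2\dim S$, and are finite on constructible sheaves \cite[VII, X]{SGA4}, \cite{Del}.
\end{itemize}

\begin{defi}[hyperbolic morphism]
Put $T := \mathbb{P}^1 \smallsetminus \{0,1,\infty\}$. A separated morphism of finite type $S \to B$ is \emph{hyperbolic} if there is a quasi-finite $B$-morphism $S \to T^m_B$ for some $m \geq 0$. For $B = \Spec(k)$ we say that $S$ is hyperbolic.
\end{defi}

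We will work with actual complexes of sheaves. A subcomplex of a bounded complex is called \emph{finite} if all of its terms are constructible.

\begin{lem}\label{lem:sub}
Let $\sG$ be a bounded complex of sheaves on $S$.
\begin{enumerate}
\item $\sG$ is the filtered union of its finite subcomplexes.
\item If $\sG$ is constructible, then the inclusion of some finite subcomplex is a quasi-isomorphism.
\item If $g \colon S' \to S$ is surjective and $g^*\sG$ is constructible, then so is $\sG$.
\end{enumerate}
\end{lem}

\begin{proof}
A constructible subsheaf $E \subseteq \sG^i$ lies in the finite subcomplex $E \to dE$. This gives (1).

For (2), note that a surjection onto a constructible sheaf remains surjective on some constructible subsheaf. By descending induction on $i$ we can therefore choose constructible subsheaves $\sK^i \subseteq \sG^i$ such that $d\sK^i = \sK^{i+1} \cap d\sG^i$ and $\sK^i \cap \ker d$ surjects onto $\mathcal{H}^i(\sG)$. The first condition makes $\sK \to \sG$ injective on cohomology sheaves and the second makes it surjective.

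For (3), write $\mathcal{H}^i(\sG)$ as the union of its constructible subsheaves $E$. One of the $g^*E$ equals the noetherian object $g^*\mathcal{H}^i(\sG)$, and then $E = \mathcal{H}^i(\sG)$ on stalks.
\end{proof}

We first treat the curve $T_k$. Let $\iota \colon \eta \to T_k$ be its generic point. We identify sheaves on $\eta$ with discrete Galois modules.

\begin{lem}\label{lem:gos}
Let $M$ be a finite Galois module and let $E \subseteq \iota_*M$ be a subsheaf with generic stalk $M$. Then $E$ is constructible and $\dim H^1_c(T_k,E) \geq \dim M$.
\end{lem}

\begin{proof}
The sheaf $\iota_*M$ is the direct image of a local system on a dense open subset. So it is constructible, with stalks of dimension at most $r := \dim M$, and the same holds for $E$. Let $U \subseteq T_k$ be a dense open subset on which $E$ is locally constant, and let $s$ be the number of points of $T_k \smallsetminus U$. Then $\chi_c(U) = -1-s$. The Grothendieck--Ogg--Shafarevich formula \cite{Ray} says that $\chi_c(U,E)$ is $r\chi_c(U)$ minus a sum of Swan conductors, which are non-negative. Hence
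\[
\chi_c(T_k,E) \leq r(-1-s) + rs = -r .
\]
Since $H^1_c$ is the only group of odd degree, its dimension is at least $r$.
\end{proof}

\begin{prop}\label{prop:curve}
Let $\sG \in \cD^b(T_k)$. If $H^*_c(T_k,\sG)$ is finite (resp.\ zero), then $\sG$ is constructible (resp.\ zero).
\end{prop}

\begin{proof}
The spectral sequence
\[
E_2^{a,b} = H^a_c(T_k,\mathcal{H}^b(\sG)) \Longrightarrow H^{a+b}_c(T_k,\sG)
\]
is concentrated in $0 \leq a \leq 2$. No differential meets the column $a = 1$, so every $E_2^{1,b}$ is finite (resp.\ zero).

Fix $b$ and put $F := \mathcal{H}^b(\sG)$. Let $F_0$ and $F'$ be the kernel and the image of $F \to \iota_*F_\eta$. The sheaf $F_0$ has zero generic stalk, so it is a direct sum of skyscraper sheaves and has no higher cohomology with compact support. A subsheaf of a sheaf of the form $\iota_*N$ has no non-zero section with finite support. Therefore
\begin{equation}\label{eq:split}
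H^0_c(T_k,F) = \bigoplus_{x \in T(k)} (F_0)_x, \qquad H^a_c(T_k,F) = H^a_c(T_k,F') \quad (a = 1,2).
\end{equation}

Let $M \subseteq F_\eta$ be a finite Galois submodule and put $E_M := F' \cap \iota_*M$. The quotient $F'/E_M$ embeds in $\iota_*(F_\eta/M)$, so $H^0_c(T_k,F'/E_M) = 0$. Thus $H^1_c(T_k,E_M)$ injects into $H^1_c(T_k,F')$, and Lemma \ref{lem:gos} gives
\[
\dim M \leq \dim E_2^{1,b}.
\]
As $F_\eta$ is the filtered union of such $M$, it is finite (resp.\ zero). It follows that $F' \subseteq \iota_*F_\eta$ is constructible (resp.\ zero).

This holds for every $b$, so by \eqref{eq:split} every $E_2^{2,b}$ is finite (resp.\ zero). The exact sequence $0 \to E_\infty^{0,b} \to E_2^{0,b} \to E_2^{2,b-1}$ shows that $E_2^{0,b}$ is finite (resp.\ zero) too. By \eqref{eq:split} again, $F_0$ is constructible (resp.\ zero), and hence so is $F$.
\end{proof}

Next we let the base vary.

\begin{prop}\label{prop:relcurve}
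Let $\pi \colon T_B \to B$ be the projection and let $\sG \in \cD^b(T_B)$. If $R\pi_!\sG$ is constructible (resp.\ zero), then so is $\sG$.
\end{prop}

\begin{proof}
By base change and Proposition \ref{prop:curve}, $\sG$ is constructible (resp.\ zero) on every geometric fibre. This proves the assertion about vanishing.

For the other assertion, noetherian induction reduces us to showing that $\sG$ is constructible over some non-empty open subset of $B$. We may assume that $B$ is integral. Let $u \colon T_\xi \to T_B$ be the generic fibre, and represent $\sG$ by a bounded complex. By Lemma \ref{lem:sub}(3) and (2), $u^*\sG$ is constructible and has a quasi-isomorphic finite subcomplex $\sK_\xi$. By Lemma \ref{lem:sub}(1), we have $\sK_\xi \subseteq u^*\sG_1$ for some finite subcomplex $\sG_1 \subseteq \sG$. Define, term by term,
\[
\sK := \ker\bigl(\sG_1 \to u_*(u^*\sG_1/\sK_\xi)\bigr).
\]
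This is a finite subcomplex of $\sG$, and $u^*\sK = \sK_\xi$ because $u^*u_* = \mathrm{id}$. So $R\pi_!(\sG/\sK)$ is constructible and has zero generic stalk. It therefore vanishes on a non-empty open subset $B' \subseteq B$. By the assertion about vanishing, $\sK \to \sG$ is a quasi-isomorphism over $B'$.
\end{proof}

\begin{thm}\label{thm:criterion}
Let $f \colon S \to B$ be a hyperbolic morphism and let $\sG \in \cD^b(S)$. Then $\sG$ is constructible (resp.\ zero) if and only if $Rf_!\sG$ is. In particular, if $S$ is hyperbolic over $k$, then $\sG$ is constructible if and only if $H^*_c(S,\sG)$ is finite.
\end{thm}

\begin{proof}
Only the ``if'' part needs proof. Let $g \colon S \to T^m_B$ be quasi-finite; it is separated because $f$ is. Applying Proposition \ref{prop:relcurve} $m$ times shows that $Rg_!\sG$ is constructible (resp.\ zero). The functor $g_!$ is exact, and the stalk of $g_!F$ at a geometric point is the sum of the stalks of $F$ above it. So $g_!F = 0$ implies $F = 0$. If $g_!F$ is constructible, then $g_!E = g_!F$ for some constructible subsheaf $E \subseteq F$, and then $E = F$. Apply this to the cohomology sheaves of $\sG$.
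\end{proof}

\begin{rem}
Three punctures are needed. On $\mathbb{G}_m$, an infinite direct sum of non-trivial Kummer sheaves has no cohomology with compact support.
\end{rem}

\section{Biduality for varieties}\label{sec:varieties}

Let $a \colon S \to \Spec(k)$ be separated of finite type, and put $\bD\sG := R\mathcal{H}om(\sG,a^!\Lambda)$. The functor $\bD$ commutes with \'etale restriction. For $V \to S$ separated, \'etale and of finite type, adjunction gives
\begin{equation}\label{eq:duality}
H^i(V,\bD\sG) = \Hom_\Lambda(H^{-i}_c(V,\sG),\Lambda).
\end{equation}
For $\sG$ bounded the right hand side vanishes outside a range of degrees independent of $V$, so $\bD$ preserves $\cD^b(S)$.

\begin{lem}\label{lem:cover}
$S$ is covered by hyperbolic affine open subschemes.
\end{lem}

\begin{proof}
It is enough to cover the closed points. Let $s$ be one, and embed an affine neighbourhood $S'$ of $s$ as a closed subscheme of $\bA^m_k$. For each $i$, choose distinct $a_i,b_i \in k$ that differ from the $i$-th coordinate of $s$. Then $S' \cap \prod_i (\bA^1 \smallsetminus \{a_i,b_i\})$ contains $s$ and is closed in a scheme isomorphic to $T^m_k$.
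\end{proof}

In what follows, dimensions of vector spaces are cardinal numbers.

\begin{prop}\label{prop:size}
If $S$ is hyperbolic and $\sG \in \cD^b(S)$, then
\[
\dim H^*(S,\sG) \leq \max(\aleph_0, \dim H^*_c(S,\sG)).
\]
\end{prop}

\begin{proof}
Let $\kappa$ be the right hand side, and represent $\sG$ by a bounded complex. Call a subcomplex \emph{small} if it is a sum of at most $\kappa$ finite subcomplexes. Both $H^*$ and $H^*_c$ commute with filtered unions of subcomplexes of $\sG$, and both are finite on finite subcomplexes. So both have dimension at most $\kappa$ on a small subcomplex.

Every class in $H^*_c(S,\sG)$ comes from a finite subcomplex. Hence there is a small $\sK_0$ such that $H^*_c(S,\sK_0) \to H^*_c(S,\sG)$ is surjective. Suppose a small $\sK_r$ has been constructed. Each class in the kernel of $H^*_c(S,\sK_r) \to H^*_c(S,\sG)$ dies once a suitable finite subcomplex is added to $\sK_r$. Doing this for a basis of the kernel, we get a small $\sK_{r+1} \supseteq \sK_r$ in which the whole kernel dies.

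The union $\sK$ of the $\sK_r$ is small, and $H^*_c(S,\sK) \to H^*_c(S,\sG)$ is bijective. By Theorem \ref{thm:criterion}, $\sG/\sK$ is acyclic. Thus $H^*(S,\sG) = H^*(S,\sK)$ has dimension at most $\kappa$.
\end{proof}

The counting argument will be used twice, so we isolate it.

\begin{sit}\label{sit:count}
Let $\cD$ be a category with a contravariant endofunctor $\bD$. Suppose that each object $\sG$ is assigned cardinals $h(\sG)$ and $h_c(\sG)$, depending only on its isomorphism class, such that
\begin{enumerate}
\item $h(\sG) \leq \max(\aleph_0,h_c(\sG))$;
\item $h(\bD\sG) = 2^{h_c(\sG)}$ whenever $h_c(\sG)$ is infinite.
\end{enumerate}
\end{sit}

\begin{lem}\label{lem:count}
In Situation \ref{sit:count}, if $\sG$ is isomorphic to $\bD\bD\sG$ then $h_c(\sG)$ is finite.
\end{lem}

\begin{proof}
Suppose $\kappa := h_c(\sG)$ is infinite. By (2), $h(\bD\sG) = 2^\kappa$ is uncountable, so $h_c(\bD\sG) \geq 2^\kappa$ by (1). Then
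\[
h(\bD\bD\sG) \overset{(i)}{=} 2^{h_c(\bD\sG)} \overset{(ii)}{>} \kappa \overset{(iii)}{\geq} h(\sG),
\]
where (i) is (2) for $\bD\sG$, (ii) is Cantor's theorem and (iii) is (1) for $\sG$. This contradicts $\sG \simeq \bD\bD\sG$.
\end{proof}

\begin{thm}\label{thm:varieties}
Let $S$ be separated of finite type over $k$ and let $\sG \in \cD^b(S)$. The following are equivalent.
\begin{enumerate}
\item $\sG$ is constructible.
\item $\sG$ is reflexive.
\item There exists an isomorphism $\sG \simeq \bD\bD\sG$.
\end{enumerate}
\end{thm}

\begin{proof}
That (1) implies (2) is Deligne's biduality theorem \cite[\S 4]{Del}, and (2) trivially implies (3). Assume (3). By Lemma \ref{lem:cover} we may suppose that $S$ is hyperbolic. Put $h := \dim H^*(S,-)$ and $h_c := \dim H^*_c(S,-)$ on $\cD^b(S)$. The dual of a $\Lambda$-vector space of infinite dimension $\kappa$ has dimension $2^\kappa$. So Proposition \ref{prop:size} and \eqref{eq:duality} place us in Situation \ref{sit:count}. By Lemma \ref{lem:count}, $H^*_c(S,\sG)$ is finite, and Theorem \ref{thm:criterion} gives (1).
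\end{proof}

\begin{rem}
The theorem is false over a finite field $\mathbb{F}_q$. On $\Spec(\mathbb{F}_q)$, take the direct sum of infinitely many pairwise non-isomorphic irreducible representations of the Galois group. Only finitely many summands have cohomology over any given finite extension, so the sum is dualized term by term and is reflexive.
\end{rem}

\section{Reflexive sheaves on adic spaces}\label{sec:adic}

From now on $C$ is an algebraically closed complete non-archimedean field, with ring of integers $\cO_C$ and residue field $k$, and $\ell$ is invertible in $k$. Following \cite{GW1}, an adic space is \emph{fine} if it is separated and of finite type over $\Spa(C,\cO_C)$.

Let $X$ be fine and let $\bD$ be Huber's Verdier dual \cite[\S 7.1]{Hub}. For $U$ fine and \'etale over $X$, formula \eqref{eq:duality} holds with $U$ in place of $V$. The functors $H^i(U,-)$ and $H^i_c(U,-)$ vanish for $i > 2\dim X$ \cite[\S\S 2.8, 5.5]{Hub}. In particular $\bD$ and the nearby cycles functors preserve boundedness. Every fine space has an admissible formal model over $\cO_C$, and all such models are separated \cite[\S 4]{BL}.

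\begin{defi}[semi-constructible, \cite{GW1}]
A complex $\sF \in \cD^b(X)$ is \emph{semi-constructible} if $R\lambda_{\mathfrak{U}*}(\sF_{|U})$ is constructible for every fine $U$ \'etale over $X$ and every formal model $\mathfrak{U}$ of $U$.
\end{defi}

\begin{lem}\label{lem:tube}
Let $\mathfrak{U}$ be a formal model of a fine space $U$. Let $V \subseteq \mathfrak{U}_s$ be open and put $W := \lambda_{\mathfrak{U}}^{-1}(V)$. For $\sF \in \cD^b(U)$ we have
\[
H^*(W,\sF) = H^*(V,R\lambda_{\mathfrak{U}*}\sF), \qquad H^*_c(W,\sF) = H^*_c(V,R\lambda_{\mathfrak{U}*}\sF).
\]
\end{lem}

\begin{proof}
The first equality is the composition of direct images. For the second, \cite[Theorem 7.1]{GW2} states that
\[
R\mathfrak{f}_{s!} \circ R\lambda_{\mathfrak{X}*} \simeq R\lambda_{\mathfrak{Y}*} \circ R\mathfrak{f}_{\eta!}
\]
for a separated morphism of finite type $\mathfrak{f} \colon \mathfrak{X} \to \mathfrak{Y}$ between formal schemes of type (S), with $\mathfrak{Y}$ quasi-compact and quasi-separated. Take $\mathfrak{Y} = \Spf(\cO_C)$, and take for $\mathfrak{X}$ the open formal subscheme of $\mathfrak{U}$ with underlying space $V$.
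\end{proof}

\begin{thm}\label{thm:adic}
Let $X$ be a fine adic space and let $\sF \in \cD^b(X)$. The following are equivalent.
\begin{enumerate}
\item $\sF$ is reflexive.
\item There exists an isomorphism $\sF \simeq \bD\bD\sF$.
\item $\sF$ is semi-constructible.
\item $H^*_c(U,\sF)$ is finite for every fine $U$ \'etale over $X$.
\item $H^*_c(U,\sF)$ is finite for every affinoid $U$ \'etale over $X$.
\end{enumerate}
\end{thm}

\begin{proof}
That (3) implies (1) is proved in \cite[\S 5]{GW1}, and (1) implies (2). That (3) implies (4) follows from Lemma \ref{lem:tube} with $V = \mathfrak{U}_s$, and (4) implies (5). It remains to deduce (3) from each of (2) and (5).

Let $U$ be fine and \'etale over $X$, with formal model $\mathfrak{U}$. Let $V \subseteq \mathfrak{U}_s$ be a hyperbolic affine open subscheme, so that $W := \lambda_{\mathfrak{U}}^{-1}(V)$ is affinoid. By Lemma \ref{lem:cover}, Lemma \ref{lem:tube} and Theorem \ref{thm:criterion}, statement (3) holds once $H^*_c(W,\sF)$ is finite for all such $W$. Under (5) this is immediate.

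Assume (2), and put $h := \dim H^*(W,-)$ and $h_c := \dim H^*_c(W,-)$ on $\cD^b(X)$. Condition (1) of Situation \ref{sit:count} holds by Lemma \ref{lem:tube} and Proposition \ref{prop:size}. Condition (2) there holds by \eqref{eq:duality}. Lemma \ref{lem:count} shows that $H^*_c(W,\sF)$ is finite.
\end{proof}

Compact supports cannot be dropped from (4) and (5).

\begin{es}
Let $X$ be the closed unit disc, let $L$ be a completed algebraic closure of the residue field of its Gauss point, and let $\sF$ be the direct image of $\Lambda$ under $\Spa(L,\cO_L) \to X$. For $U$ fine and \'etale over $X$, the group $H^*(U,\sF)$ consists of the functions on the finite set of lifts of this point to $U$. So it is finite. On the standard model of $X$, the nearby cycles of $\sF$ are the direct image of $\Lambda$ from a geometric generic point of $\bA^1_k$. This sheaf has an infinite generic stalk, so $\sF$ is not reflexive.
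\end{es}

\section{Specialization morphisms from diamonds}\label{sec:diamonds}

For the rest of the paper $k$ has characteristic $p > 0$. Tilting changes neither $k$ nor the category of diamonds over $C$, so we assume that $C$ has characteristic $p$. We use the language of \cite{Sch}. The passage from an adic space to its diamond preserves the \'etale site (Lemma 15.6 in loc.\ cit.), and we omit it from the notation.

The v-sheaf $\cO^+$ is represented by the closed unit disc $\bB$. Its subsheaf of topologically nilpotent functions is $\cO^{\circ\circ} = \varinjlim_{\varpi} \varpi\cO^+$, where $\varpi$ runs over the pseudouniformizers of $C$. Let $\bO := \cO^+/\cO^{\circ\circ}$ be the quotient v-sheaf, which is a sheaf of $k$-algebras. For a diamond $X$ over $C$, let $X_{\red}$ be the space $|X|$ equipped with the sheaf $U \mapsto \bO(U)$.

\begin{lem}\label{lem:red}
\begin{enumerate}
\item If $Z = \Spa(R,R^+)$ is affinoid perfectoid, then $\bO(Z) = R^+/R^{\circ\circ}$.
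\item $X_{\red}$ is a locally ringed space, functorially in $X$. If $X$ is spatial, then the locus where a section of $\bO(X)$ is invertible is quasi-compact.
\end{enumerate}
\end{lem}

\begin{proof}
The group $H^1_v(Z,\cO^+)$ is killed by the maximal ideal of $\cO_C$ \cite[Proposition 8.8]{Sch}. So the transition maps in $H^1_v(Z,\cO^{\circ\circ}) = \varinjlim_\varpi H^1_v(Z,\varpi\cO^+)$ vanish, which gives (1).

Let $f \in \bO(U)$ with $U \subseteq X$ open. Let $U_f$ be the set of points $\Spa(K,K^+) \to U$ at which $f$ becomes a unit of the local ring $K^+/K^{\circ\circ}$. On an affinoid perfectoid space over $U$, we can lift $f$ to a section $\tilde f$ of $\cO^+$ by (1). The preimage of $U_f$ is then the rational subset $\{|\tilde f| \geq 1\}$, on which $\tilde f$ is invertible in $\cO^+$. By descent, $U_f$ is open, $f$ is invertible on it, and it is quasi-compact when $U$ is spatial. This proves (2).
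\end{proof}

The next definition and proposition follow \cite[\S 2]{GW2}, where locally noetherian adic spaces are treated. Maps of the same kind occur in the theory of kimberlites \cite{Gle,Gle2}.

\begin{defi}[specialization morphism]
Let $X$ be a locally spatial diamond over $C$ and let $S$ be a scheme of finite type over $k$. A \emph{specialization morphism} $\lambda \colon X \to S$ is a morphism of locally ringed spaces $X_{\red} \to S$ over $k$.
\end{defi}

A specialization morphism to $\bA^m_k$ is thus an element of $\bO(X)^m$. The coordinate functions define one, denoted by $\lambda_{\bB} \colon \bB^m \to \bA^m_k$.

For $V \to S$ \'etale, let $X_V$ be the functor which sends a perfectoid space $Z$ over $X$ to the set of lifts of $Z_{\red} \to S$ to $V$. It is a v-sheaf, because $\bO$ is one and v-covers induce quotient maps of topological spaces.

\begin{prop}\label{prop:site}
The map $X_V \to X$ is \'etale, and $V \mapsto X_V$ defines a morphism from the \'etale topos of $X$ to that of $S$. This construction is compatible with composition with morphisms of diamonds and of schemes. For $\lambda_{\bB}$ it gives the nearby cycles functor of the formal affine space over $\cO_C$.
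\end{prop}

\begin{proof}
The functor $V \mapsto X_V$ preserves finite limits and is compatible with composition, by its definition. It takes Zariski open covers to open covers, so we may assume that $S$ and $V$ are affine. \'Etale algebras lift along surjections of rings \cite[Tag 04D1]{Sta}. Embedding $S$ in an affine space and lifting $V$, we may assume that $S = \Spec(k[t])$ with $t = (t_1,\dots,t_m)$. For the same reason $\cO(V)$ lifts to an \'etale $\cO_C[t]$-algebra $A$. Let $\mathfrak{V}$ be the formal spectrum of its completion.

Let $Z = \Spa(R,R^+)$ be affinoid perfectoid over $X$. By Lemma \ref{lem:red}(1), the specialization morphism $Z \to \bA^m_k$ lifts to a map $Z \to \bB^m$. The pair $(R^+,R^{\circ\circ})$ is henselian, so
\[
\Hom_{k[t]}(\cO(V),R^+/R^{\circ\circ}) = \Hom_{\cO_C[t]}(A,R^+).
\]
The same holds for every affinoid perfectoid space over $Z$. Hence $Z \times_X X_V = Z \times_{\bB^m} \mathfrak{V}_\eta$. Being separated and \'etale is v-local on the target \cite[Proposition 10.11]{Sch}, so $X_V \to X$ is \'etale. For $X = \bB^m$ the same formula gives $X_V = \mathfrak{V}_\eta$, which is the last assertion.

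Finally, for a geometric point $\Spa(K,K^+) \to X$, the ring $K^+/K^{\circ\circ}$ is strictly henselian. So the point lifts to some member of any \'etale cover of $S$. Thus $V \mapsto X_V$ preserves covers.
\end{proof}

A section of $\bO$ on a diamond need not lift to a function. It does lift on a torsor under a polydisc, and this costs no cohomology.

\begin{prop}\label{prop:polydisc}
Let $X$ be a spatial diamond over $C$ and let $\lambda \colon X \to \bA^m_k$ be a specialization morphism. There exist a spatial diamond $Y$ and morphisms
\[
X \xleftarrow{\ \pi\ } Y \xrightarrow{\ q\ } \bB^m
\]
such that $\pi$ is separated and $\ell$-cohomologically smooth, and such that for every $\sF \in \cD^b(X)$,
\[
R\lambda_*\sF \simeq R\lambda_{\bB*}Rq_*\pi^*\sF .
\]
\end{prop}

\begin{proof}
Choose a quasi-pro-\'etale surjection $\widetilde X \to X$ from a strictly totally disconnected perfectoid space. By Lemma \ref{lem:red}(1), $\lambda$ lifts to an element of $\cO^+(\widetilde X)^m$. Its two pullbacks to $\widetilde X \times_X \widetilde X$ differ by a section of $(\cO^{\circ\circ})^m$. This fibre product is quasi-compact, so the difference lies in $(\varpi\cO^+)^m$ for some $\varpi$. Therefore $\lambda$ lifts to a map $X \to (\cO^+/\varpi\cO^+)^m$. Put
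\[
Y := X \times_{(\cO^+/\varpi\cO^+)^m} (\cO^+)^m ,
\]
with projections $\pi$ and $q$. By construction $\lambda \circ \pi = \lambda_{\bB} \circ q$.

The map $\pi$ is a torsor under $(\varpi\cO^+)^m \simeq \bB^m$ and is trivial over $\widetilde X$. The ball is $\ell$-cohomologically smooth \cite[Theorem 24.1]{Sch}, and the fibres of $\pi$ have $\mathrm{dim.trg}$ at most $m$. By descent from $\widetilde X$ (Propositions 10.11, 13.4, 22.3 and 23.15 in loc.\ cit.), $\pi$ is separated, representable in spatial diamonds, compactifiable and $\ell$-cohomologically smooth. In particular $Y$ is spatial.

The trace $R\pi_!\pi^!\Lambda \to \Lambda$ is an isomorphism. Indeed this can be checked over $\widetilde X$, where it follows from $R\Gamma_c(\bB^m,\Lambda) = \Lambda(-m)[-2m]$. We have $\pi^! = \pi^!\Lambda \otimes \pi^*$ with $\pi^!\Lambda$ invertible. The projection formula shows that $\pi^!$ is fully faithful, and hence so is $\pi^*$. We conclude that
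\[
R\lambda_*\sF \overset{(i)}{\simeq} R\lambda_*R\pi_*\pi^*\sF \overset{(ii)}{\simeq} R\lambda_{\bB*}Rq_*\pi^*\sF ,
\]
where (i) is the full faithfulness of $\pi^*$ and (ii) is Proposition \ref{prop:site}.
\end{proof}

\section{An application}\label{sec:application}

We can now prove the finiteness theorem for nearby cycles of diamonds.

\begin{thm}\label{thm:diamonds}
Let $X$ be a spatial diamond which is compactifiable and of finite $\mathrm{dim.trg}$ over $\Spa(C,\cO_C)$. Let $\lambda \colon X \to S$ be a specialization morphism to a scheme of finite type over $k$, and let $\sF \in \cD^b(X)$. Suppose that one of the following holds.
\begin{enumerate}
\item $X$ is $\ell$-cohomologically smooth over $\Spa(C,\cO_C)$ and $\sF$ has constructible cohomology sheaves.
\item $\sF$ is universally locally acyclic over $\Spa(C,\cO_C)$.
\end{enumerate}
Then $R\lambda_*\sF$ is bounded and constructible.
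\end{thm}

The idea is to push $\sF$ forward to the polydisc, using Proposition \ref{prop:polydisc}. The resulting complex may have infinite stalks, and it is not constructible in any of the usual senses. It is however reflexive, and by Theorem \ref{thm:adic} that is enough. The next lemma collects what we need from \cite{Sch} and \cite{FS}.

\begin{lem}\label{lem:input}
Let $(X,\sF)$ be as in Theorem \ref{thm:diamonds}. Then $\sF' := \bD\sF$ is bounded, $\sF \simeq \bD\sF'$, and $H^*_c(W,\sF')$ is finite for every quasi-compact separated \'etale $W \to X$.
\end{lem}

\begin{proof}
Formula \eqref{eq:duality} holds for such $W$. The cohomological dimension of $R\Gamma_c(W,-)$ is bounded in terms of the $\mathrm{dim.trg}$ of $X$ \cite[Theorem 22.11]{Sch}. Hence $\sF'$ is bounded.

In case (1), \cite[Theorem 25.1]{Sch} states that a bounded constructible complex on a separated, quasi-compact, $\ell$-cohomologically smooth diamond over $\Spa(C,\cO_C)$ is reflexive and has finite cohomology groups. Apply this to $X$ and to $W$. By \eqref{eq:duality}, the dual of $H^*_c(W,\sF')$ is $H^*(W,\sF)$, which is finite.

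In case (2), $\sF$ is reflexive and $\sF'$ is universally locally acyclic \cite[Corollary IV.2.25]{FS}. The finiteness of $H^*_c(W,\sF')$ is then part of Definition IV.2.1 in loc.\ cit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diamonds}]
By Lemma \ref{lem:red}(2), the preimage in $X$ of an open subset of $S$ is quasi-compact. So we may assume that $S$ is affine. Direct image under a closed immersion detects constructibility, so we may assume that $S = \bA^m_k$. Let $Y$, $\pi$ and $q$ be as in Proposition \ref{prop:polydisc}.

The pair $(Y,\pi^*\sF)$ again satisfies the hypotheses of the theorem. In case (1) this is because smooth morphisms compose. In case (2) it is because smooth pullback preserves universal local acyclicity \cite[Proposition IV.2.13]{FS}. Put $\sF' := \bD\pi^*\sF$. Since $\bB^m$ is separated over $C$, the map $q$ is compactifiable and of finite $\mathrm{dim.trg}$. We therefore have a bounded complex
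\[
\sG := Rq_!\sF'
\]
on $\bB^m$, which we regard as a complex on the fine adic space $\bB^m$. The Verdier duals of Huber and Scholze agree there, both being $R\mathcal{H}om(-,\Lambda(m)[2m])$. So do the two definitions of $H^*_c$ on affinoids, both being computed on Huber's universal compactification.

For an affinoid $U$ \'etale over $\bB^m$, base change gives
\[
H^*_c(U,\sG) = H^*_c(Y \times_{\bB^m} U,\sF'),
\]
and this is finite by Lemma \ref{lem:input}. By Theorem \ref{thm:adic}, $\sG \simeq \bD\bD\sG$. Then $\bD\sG$ is also isomorphic to its double dual, so it is semi-constructible by the same theorem. Finally,
\[
R\lambda_*\sF \overset{(i)}{\simeq} R\lambda_{\bB*}Rq_*\pi^*\sF \overset{(ii)}{\simeq} R\lambda_{\bB*}Rq_*\bD\sF' \overset{(iii)}{\simeq} R\lambda_{\bB*}\bD\sG ,
\]
where (i) is Proposition \ref{prop:polydisc}, (ii) is Lemma \ref{lem:input}, and (iii) is Verdier duality for $q$ \cite[Proposition 23.3]{Sch}. By Proposition \ref{prop:site}, the last term is the nearby cycles complex of $\bD\sG$ on the standard model of $\bB^m$. It is therefore bounded and constructible.
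\end{proof}

\begin{rem}
Boundedness is part of the conjectures in \cite{GW1}, and our counting argument uses it. We do not know whether an unbounded reflexive complex on a variety must have constructible cohomology sheaves. Nor do we know whether the equivalence of (1) and (4) in Theorem \ref{thm:adic} extends to all compactifiable spatial diamonds of finite $\mathrm{dim.trg}$.
\end{rem}

\end{document}
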